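\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest*}{Question}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\jones}{\mathbb{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\qdim}{qdim}

\begin{document}


\title[Large colour limits of torus knot invariants]
{Large colour limits of torus knot invariants, alcoves, and ratios of weight multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanade computed the large colour limits of the coloured invariants of torus
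knots $T(p,p')$, assuming a conjecture on ratios of weight multiplicities, and
in simply-laced types identified them with characters of principal $\sW$
algebras. We give a short proof of this theorem, in which a reflection in the
wall of an alcove takes the place of resolutions of $\sW$ algebra modules. The
proof covers all simple Lie algebras at once, whenever $p$ and $p'$ are at
least the Coxeter number. We also deduce the multiplicity conjecture from the
Weyl character formula, so the theorem holds unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

Quantum invariants of knots, characters of vertex operator algebras and weight
multiplicities of simple Lie algebras all meet in a theorem of Kanade
\cite[Thm.~18]{Kan}. Our purpose is to give a simpler proof of this theorem,
and to remove the conjecture on which it depends.

Let $\fg$ be a finite-dimensional simple Lie algebra with root lattice $Q$ and
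Coxeter number $h$. Colouring the torus knot $T(p,p')$ by the irreducible
module $L(\lambda)$ produces an invariant $\jones_{T(p,p')}(\lambda)$, a Laurent
polynomial in a fractional power of $q$. Its trailing monomial is its term of
lowest degree, coefficient included. Let $\widehat\jones_{T(p,p')}(\lambda)$ be
the quotient of the invariant by this term.

\begin{quest*}
Which $q$-series does $\widehat\jones_{T(p,p')}(\lambda)$ approach when $\lambda$
goes to infinity inside a coset of $Q$?
\end{quest*}

For $\mathfrak{sl}_2$, limits of this kind lead to identities of
Rogers--Ramanujan type, as Armond--Dasbach \cite{ArmDas} showed, and
Garoufalidis--L\^e \cite{GarLe} developed their theory for alternating links.
Garoufalidis--Vuong \cite{GarVuo} treated torus knots in rank $2$, locating the
lowest term case by case. Principal $\sW$ algebras of type $\mathrm{A}$ appeared
in \cite{Kan-sl}, where the colours are symmetric powers. The closest work to
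ours is \cite{Kan}, which finds the limit along the multiples of a weight
$\lambda$, on the hypothesis that the multiplicities in $L(n\lambda)$ of any two
fixed weights of $\lambda+Q$ have ratio tending to $1$. That this hypothesis
always holds is \cite[Conj.~22]{Kan}.

The main labour in \cite{Kan} is to find the trailing monomial. For
simply-laced $\fg$ and $p,p'\ge h$, the argument starts from Arakawa's BGG
resolutions of admissible modules \cite{Ara-BGG}. An injectivity property of
the differentials is transported from \cite{RocWal} through Fiebig's
equivalence \cite{Fie} and then through BRST reduction, and an induction on
conformal weights follows. The other types are handled by a separate estimate,
which needs $\lambda\in Q$ and a stronger bound on $p,p'$. Kanade asks whether
lattice geometry could improve that bound and replace the representation theory
\cite[Sec.~6, (3)]{Kan}.

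It does both. Up to a common scale and shift, the exponents in the
Rosso--Jones formula are the squared distances from a point inside an alcove to
the points of one affine Weyl group orbit. An orbit point outside the alcove
comes closer when it is reflected in a separating wall. Hence the trailing
monomial comes from the one orbit point inside the alcove
(Lemma~\ref{lem:min}). This nearest point principle is a classical feature of
reflection groups; our observation is that it is all one needs here. The main
result, Theorem~\ref{thm:main}, follows at once. The limit is computed without
$\sW$ algebras. They enter only when we recognize the answer as the character
formula of Frenkel--Kac--Wakimoto \cite{FKW} and Arakawa \cite{Ara}.

Our second observation settles the conjecture (Theorem~\ref{thm:mult}). Divide
the multiplicities of $L(\lambda)$ by the largest of them. Any limit of these
functions tends to a constant at infinity and is killed by the Weyl
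denominator, viewed as a difference operator. This forces it to be constant.
The argument does not need the colours to stay on a ray. We know of no earlier
proof of the conjecture.

After fixing notation, we recall the character formula and then turn to the
knot invariants. The proof of Kanade's theorem, as stated in \cite{Kan}, is
complete at the end of Section~\ref{sec:knots}. Section~\ref{sec:mult} proves
the conjecture and does not depend on Sections~\ref{sec:W}
and~\ref{sec:knots}.

\section{Preliminaries on roots and alcoves}

The facts about root systems that we use can be found in \cite{Hum-la} and
\cite{Hum-cox}.

\subsection{Roots, weights and characters}
Let $\fg$ be a complex simple Lie algebra of rank $\ell$, with simple roots
$\alpha_i$, fundamental weights $\omega_i$, root and weight lattices
$Q\subseteq P$, dominant integral weights $P_+$ and Weyl vector $\rho$. The Weyl
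group $W$ has sign character $\eps$ and longest element $w_0$, and it preserves
each coset of $Q$ in $P$. Long roots have squared length $2$, we put
$\alpha^\vee=2\alpha/\|\alpha\|^2$, and $\alpha\succ0$ means that $\alpha$ is a
positive root. The highest coroot has height $h-1$, so
\begin{equation}\label{eq:height}
1\le(\rho,\alpha^\vee)\le h-1\qquad(\alpha\succ0),
\end{equation}
and the upper bound is attained.

Write $\ch L(\lambda)=\sum_\mu m_\lambda(\mu)e^\mu$ and
$N_\lambda=\sum_{w\in W}\eps(w)e^{w(\lambda+\rho)}$ for $\lambda\in P_+$.
Weyl's formulas read
\begin{equation}\label{eq:weyl}
N_0\,\ch L(\lambda)=N_\lambda,\qquad
N_0=e^\rho\prod_{\alpha\succ0}(1-e^{-\alpha}).
\end{equation}

\subsection{Alcoves}
Fix coprime integers $p,p'\ge h$ and put $\kappa=p/p'$. Let $W_p$ be the group
of maps $g\colon x\mapsto ux+p\beta$ of $\RR\otimes P$, where $u\in W$ and
$\beta\in Q$, and set $\eps(g)=\eps(u)$. This group is generated by the
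reflections
\[
s_{\alpha,r}\,x=x-\bigl((x,\alpha^\vee)-rp\bigr)\alpha
\qquad(\alpha\text{ a root},\ r\in\ZZ)
\]
in the \emph{walls} $(x,\alpha^\vee)=rp$. It acts simply transitively on the
\emph{alcoves}, the components of the complement of the walls. (This is
\cite[Sec.~4.2--4.5]{Hum-cox} for the dual root system, scaled by $p$.) One
alcove is
\[
\sA=\{x \mid 0<(x,\alpha^\vee)<p\ \text{ for all }\alpha\succ0\},
\]
and by \eqref{eq:height} it contains both $\rho$ and $\kappa\rho$.

All our series are built from
\begin{gather*}
E(x)=\frac{\|x-\kappa\rho\|^2}{2\kappa}
=\frac{pp'}{2}\Bigl\|\frac xp-\frac{\rho}{p'}\Bigr\|^2,\\
\Theta(x)=\sum_{g\in W_p}\eps(g)\,q^{E(gx)},\qquad
D=\prod_{\alpha\succ0}\bigl(1-q^{(\alpha,\rho)}\bigr).
\end{gather*}
Expanding the square gives
\begin{equation}\label{eq:reflect}
E(s_{\alpha,r}\,x)-E(x)=\frac{\|\alpha\|^2}{2}
\bigl((x,\alpha^\vee)-rp\bigr)\bigl((\rho,\alpha^\vee)-rp'\bigr).
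\end{equation}

\subsection{Simply-laced types}
Here $\alpha^\vee=\alpha$, and $h$ equals the dual Coxeter number. Let $\theta$
be the highest root and let $J=\{0\}\cup\{j\mid(\omega_j,\theta)=1\}$. With
$\omega_0=0$, the weights $\omega_j$ ($j\in J$) represent the cosets of $Q$ in
$P$. Put $\sigma_0=1$. For $0\ne j\in J$, let $\sigma_j\in W$ be the element
that takes the set of simple roots to $\{\alpha_i\mid i\ne j\}\cup\{-\theta\}$.
The vectors $\sigma_j\rho$ and $\rho-h\omega_j$ both pair to $1$ with each
member of this basis, so
\begin{equation}\label{eq:sigma}
\sigma_j\rho=\rho-h\omega_j\qquad(j\in J).
\end{equation}
Our $\omega_j,\sigma_j,\rho,Q,W$ are called
$\overline\Lambda_j,\overline\sigma_j,\overline\rho,\overline Q,\overline W$
in \cite{Kan}.

\section{Characters of principal \texorpdfstring{$\sW$}{W} algebras}
\label{sec:W}

In this section $\fg$ is simply-laced. Let $\gamma_\zeta$ be the central
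character of the Verma module of $\fg$ with highest weight $\zeta$. It labels an
irreducible module $\mathbf L(\gamma_\zeta)$ of the principal $\sW$ algebra at
level $\kappa-h$. Put $\eta(q)=q^{1/24}\prod_{n\ge1}(1-q^n)$. The only fact we
need about these modules is the known formula for the minimal series
characters.

\begin{thm}[\cite{FKW}, \cite{Ara}]\label{thm:char}
If $\xi\in P\cap\sA$ and $\zeta=\xi-\rho-\kappa\rho$, then
\[
\eta(q)^\ell\,\ch\mathbf L(\gamma_{-w_0\zeta})=\Theta(\xi).
\]
\end{thm}

\begin{proof}
We only translate the published statements into our notation. Let $\Lambda$ be
a weight of the affine Lie algebra with level $\kappa-h$ and finite part
$\overline\Lambda=\zeta$, and let $\widehat\rho$ be the affine Weyl vector. Call
a real root integral if its pairing with $\Lambda+\widehat\rho$ is an integer,
and let $W_\Lambda$ be generated by the reflections in such roots. Suppose that
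\begin{enumerate}
\item[(a)] each positive integral root pairs positively with
$\Lambda+\widehat\rho$, and
\item[(b)] no root of $\fg$ is integral.
\end{enumerate}
By (a) and \cite[Thm.~1]{KacWak}, the irreducible affine character of highest
weight $\Lambda$ is the alternating sum of the Verma characters of highest
weights $y(\Lambda+\widehat\rho)-\widehat\rho$, $y\in W_\Lambda$. By (b), $\zeta$
is anti-dominant, and \cite[Thm.~7.7.1]{Ara} converts that sum into
\[
\eta(q)^\ell\,\ch\mathbf L(\gamma_{\zeta})=\sum_{y\in W_\Lambda}\eps(y)\,
q^{\|\overline{y(\Lambda+\widehat\rho)}\|^2/2\kappa}.
\]
The module $\mathbf L(\gamma_{-w_0\zeta})$ is the restricted dual of
$\mathbf L(\gamma_\zeta)$ \cite{Ara}, so it has the same character.

A weight of level $\kappa$ with finite part $x-\kappa\rho$, where $x\in P$,
pairs with the real root $\alpha+n\delta$ to give
$(x,\alpha)+\kappa(n-(\rho,\alpha))$. This is an integer exactly when
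$n=(\rho,\alpha)-rp'$ with $r\in\ZZ$. It then equals $(x,\alpha)-rp$, and the
reflection in this root replaces $x$ by $s_{\alpha,r}\,x$. Since
$\Lambda+\widehat\rho$ is such a weight, with $x=\xi$, this identifies
$W_\Lambda$ with $W_p$ and the displayed sum with $\Theta(\xi)$. Finally, $\xi$
and $\kappa\rho$ lie in the same alcove, so $(\xi,\alpha)-rp$ and
$\kappa n=(\kappa\rho,\alpha)-rp$ are non-zero and have the same sign. This
gives (a) and (b).
\end{proof}

\section{Torus knots and their coloured invariants}
\label{sec:knots}

From now on $\fg$ may have any type.

\subsection{The Rosso--Jones formula}
As in \cite{Kan}, the invariant is un-normalized and the knot has writhe $pp'$.
Given $\lambda\in P_+$, define integers $c_\nu$ by
\begin{equation}\label{eq:adams}
\sum_\mu m_\lambda(\mu)e^{p\mu}=\sum_{\nu\in P_+}c_\nu\ch L(\nu),
\end{equation}
and let $\qdim L(\nu)=\sum_\mu m_\nu(\mu)q^{(\mu,\rho)}$. The formula of Rosso
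and Jones \cite{RosJon}, \cite{Mor} is
\[
\jones_{T(p,p')}(\lambda)=\sum_{\nu\in P_+}c_\nu\,
q^{(\nu,\nu+2\rho)/2\kappa}\,\qdim L(\nu).
\]
The following way of writing it is due to Morton \cite{Mor} for
$\mathfrak{sl}_2$ and to Kanade \cite{Kan} in general. We condense their
calculation into one linear map.

\begin{prop}\label{prop:jones}
For $\lambda\in P_+$ we have
\[
\jones_{T(p,p')}(\lambda)=\frac{q^{-E(\rho)}}{D}
\sum_{\mu\in\lambda+Q,\ w\in W}\eps(w)\,m_\lambda(\mu)\,q^{E(p\mu+w\rho)}.
\]
\end{prop}

\begin{proof}
Let $\Phi$ be the linear map on $\CC[P]$ given by
\[
\Phi(e^x)=q^{E(x)-E(\rho)}
=q^{(\|x\|^2-\|\rho\|^2)/2\kappa}\;q^{(\rho-x,\rho)}.
\]
The first factor on the right is $W$-invariant, so
\[
\Phi(N_\nu)
=q^{(\nu,\nu+2\rho)/2\kappa}\sum_{w\in W}\eps(w)\,q^{(\rho-w(\nu+\rho),\rho)}
=q^{(\nu,\nu+2\rho)/2\kappa}\,D\,\qdim L(\nu).
\]
The last step is \eqref{eq:weyl} under $e^x\mapsto q^{-(x,\rho)}$, which sends
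$\ch L(\nu)$ to $\qdim L(\nu)$ because $w_0\rho=-\rho$. Now multiply
\eqref{eq:adams} by $N_0$ to get
$\sum_{\mu,w}\eps(w)m_\lambda(\mu)e^{p\mu+w\rho}=\sum_\nu c_\nu N_\nu$, and apply
$\Phi$.
\end{proof}

\subsection{The lowest exponent}

\begin{lem}\label{lem:min}
Let $C$ be a coset of $Q$ in $P$. There is exactly one pair
$(\mu_C,w_C)\in C\times W$ for which $\xi_C=p\mu_C+w_C\rho$ lies in $\sA$. This
pair is the unique minimizer of $E(p\mu+w\rho)$ on $C\times W$, and
\begin{equation}\label{eq:orbit}
\sum_{\mu\in C,\ w\in W}\eps(w)\,q^{E(p\mu+w\rho)}=\eps(w_C)\,\Theta(\xi_C).
\end{equation}
\end{lem}

\begin{proof}
Let the element $x\mapsto ux+p\beta$ of $W_p$ act on $C\times W$ by
$(\mu,w)\mapsto(u\mu+\beta,uw)$. This action is simply transitive, and the map
$(\mu,w)\mapsto p\mu+w\rho$ is equivariant. No point $p\mu+w\rho$ is on a wall,
since $p$ does not divide $(w\rho,\alpha^\vee)$ by \eqref{eq:height}. Simple
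transitivity on alcoves now gives the unique pair $(\mu_C,w_C)$. Writing each
pair as $g(\mu_C,w_C)$ gives \eqref{eq:orbit}.

Only finitely many pairs have $E(p\mu+w\rho)$ below a given bound, so the
minimum is attained. If $x=p\mu+w\rho$ is not in $\sA$, then some
$\alpha\succ0$ has $(x,\alpha^\vee)<0$ or $(x,\alpha^\vee)>p$. Take $r=0$ in the
first case and $r=1$ in the second. As $0<(\rho,\alpha^\vee)<p'$, equation
\eqref{eq:reflect} gives $E(s_{\alpha,r}\,x)<E(x)$. So no pair other than
$(\mu_C,w_C)$ is a minimizer.
\end{proof}

\subsection{Large colour limits}
Limits of $q$-series are taken coefficient by coefficient. For a sequence
$\lambda_n\in C\cap P_+$, the relative asymptotic multiplicity condition of
\cite{Kan} is
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{m_{\lambda_n}(\mu_1)}{m_{\lambda_n}(\mu_2)}=1
\qquad\text{for all }\mu_1,\mu_2\in C.
\end{equation}
In particular, it requires each of these multiplicities to be non-zero for
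large $n$. In \cite{Kan} this condition is a hypothesis.
Theorem~\ref{thm:mult} shows that it holds whenever $\|\lambda_n\|\to\infty$,
and it is the only property of the sequence used in the next proof.

\begin{thm}\label{thm:main}
Let $\fg$ be a finite-dimensional simple Lie algebra, let $p,p'\ge h$ be
coprime, and let $C$ be a coset of $Q$ in $P$. If $\lambda_n\in C\cap P_+$ and
$\|\lambda_n\|\to\infty$, then
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\widehat\jones_{T(p,p')}(\lambda_n)
=\frac{q^{-E(\xi_C)}}{D}\,\Theta(\xi_C).
\end{equation}
In particular, we have the following.
\begin{enumerate}
\item If $\fg$ is simply-laced and $C=\omega_j+Q$ with $j\in J$, the limit is
\[
\frac{q^{-\frac{pp'}2\left\|\omega_j+\sigma_j\frac\rho p-\frac\rho{p'}\right\|^2}}
{\prod_{\alpha\succ0}(1-q^{(\alpha,\rho)})}\;
\eta(q)^\ell\,\ch\mathbf L\bigl(\gamma_{-w_0((p-h)\omega_j-\kappa\rho)}\bigr)
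\ \in\ 1+q\ZZ[[q]].
\]
\item If $\fg$ has any type and $C=Q$, the limit is
\[
\frac{q^{-\frac{pp'}2\left(\frac1p-\frac1{p'}\right)^2\|\rho\|^2}}
{\prod_{\alpha\succ0}(1-q^{(\alpha,\rho)})}
\sum_{\mu\in Q,\ w\in W}\eps(w)\,
q^{\frac{pp'}2\left\|\mu+\frac\rho p-w\frac\rho{p'}\right\|^2}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $n$ large enough that $m_{\lambda_n}(\mu_C)\ne0$. The series $1/D$ begins
with $1$. So by Proposition~\ref{prop:jones} and Lemma~\ref{lem:min}, the
trailing monomial is $\eps(w_C)\,m_{\lambda_n}(\mu_C)\,q^{E(\xi_C)-E(\rho)}$, and
\[
\widehat\jones_{T(p,p')}(\lambda_n)=\frac{\eps(w_C)\,q^{-E(\xi_C)}}{D}
\sum_{\mu\in C,\ w\in W}\eps(w)\,
\frac{m_{\lambda_n}(\mu)}{m_{\lambda_n}(\mu_C)}\,q^{E(p\mu+w\rho)}.
\]
A given power of $q$ receives contributions from a finite set of pairs
$(\mu,w)$ that does not depend on $n$. Hence \eqref{eq:ratio} and
\eqref{eq:orbit} give \eqref{eq:limit}.

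(1) By \eqref{eq:sigma}, $p\omega_j+\sigma_j\rho=(p-h)\omega_j+\rho$. The pairing
of this weight with a positive root lies between $1$ and $(p-h)+(h-1)=p-1$.
So the weight lies in $\sA$ and equals $\xi_C$, and Theorem~\ref{thm:char} turns
\eqref{eq:limit} into the stated formula. By \eqref{eq:reflect}, the generators
of $W_p$ change the values of $E$ on $P$ by integers. With Lemma~\ref{lem:min},
this shows that $E(g\xi_C)-E(\xi_C)$ is a positive integer for $g\ne1$. Since
$D\in1+q\ZZ[q]$, the limit lies in $1+q\ZZ[[q]]$.

(2) As $\rho\in\sA$, we have $(\mu_C,w_C)=(0,1)$ and $\xi_C=\rho$. Use
\eqref{eq:orbit}, note that
$E(p\mu+w\rho)=\frac{pp'}2\|w^{-1}\mu+\rho/p-w^{-1}\rho/p'\|^2$, and rename
$(w^{-1}\mu,w^{-1})$ as $(\mu,w)$.
\end{proof}

\begin{rem}
To obtain \cite[Thm.~18]{Kan}, let $\lambda_n$ run through the positive
multiples of a non-zero $\lambda\in P_+$ that lie in $C=\lambda+Q$. The first
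part of that theorem is (1), because the affine weight
$\Lambda((p-h^\vee)\Lambda_0,(p'-h)\Lambda_0)$ appearing there has finite part
$(p-h)\omega_j-\kappa\rho$. The second part asserts the formula in (2) when
$1/p+1/p'<d/(2\|\rho\|)$, where $d$ is the length of a short root. Since
$\|\alpha^\vee\|\le2/d$ for every root, this assumption gives
\[
\min(p,p')>\frac{2\|\rho\|}{d}\ge\max_{\alpha\succ0}\,(\rho,\alpha^\vee)=h-1,
\]
so it implies ours.
\end{rem}

\section{Ratios of weight multiplicities}
\label{sec:mult}

We now prove \eqref{eq:ratio}. The first step is a consequence of the
well-known fact that multiplicities of dominant weights decrease along the
dominance order.

\begin{lem}\label{lem:mono}
For each $\mu\in P$ there is a finite set $F\subset\mu+Q$ such that
$m_\lambda(\nu)\le m_\lambda(\mu)$ for all $\nu\in(\mu+Q)\setminus F$ and all
$\lambda\in P_+$.
\end{lem}

\begin{proof}
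Multiplicities are invariant under the finite group $W$, so we may take $\mu$
and $\nu$ dominant. As $\fg$ is simple, each $\omega_i$ has strictly positive
coordinates in the basis of simple roots \cite[Sec.~13, Table~1]{Hum-la}. Thus
all but finitely many dominant $\nu\in\mu+Q$ have the form
$\nu=\mu+\sum_ik_i\alpha_i$ with integers $k_i\ge0$.

We prove the inequality for every $\nu$ of this form, dominant or not, by
induction on $\sum_ik_i$. If $\nu\ne\mu$, then
$(\nu,\nu-\mu)=\|\nu-\mu\|^2+(\mu,\nu-\mu)>0$, so some $i$ has $k_i>0$ and
$(\nu,\alpha_i)>0$. The lowering operator of $\mathfrak{sl}_2$ is injective on
vectors of positive weight in a finite-dimensional module. Hence
$m_\lambda(\nu)\le m_\lambda(\nu-\alpha_i)\le m_\lambda(\mu)$.
\end{proof}

The next proof combines compactness with a statement of Liouville type, a
pattern familiar from ratio limit theorems for random walks.

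\begin{thm}\label{thm:mult}
Let $\fg$ be a finite-dimensional simple Lie algebra and let $C$ be a coset of
$Q$ in $P$. Every sequence $\lambda_n\in C\cap P_+$ with
$\|\lambda_n\|\to\infty$ satisfies \eqref{eq:ratio}. In particular,
\cite[Conj.~22]{Kan} is true.
\end{thm}

\begin{proof}
Define $f_n\colon C\to[0,1]$ by
$f_n(\mu)=m_{\lambda_n}(\mu)/\max_\nu m_{\lambda_n}(\nu)$. It suffices to show
that $f_n\to1$ pointwise. As $C$ is countable, every subsequence has a
pointwise convergent subsequence. So let $f$ be the limit of a subsequence; we
must show that $f=1$.

Let $c=\inf f$. For each $\mu\in C$, Lemma~\ref{lem:mono} gives
$c\le f(\nu)\le f(\mu)$ for all but finitely many $\nu$. Hence $f-c$ tends to
$0$ at infinity. The same lemma, for one fixed $\mu$, shows that every $f_n$
takes the value $1$ somewhere on the finite set $F\cup\{\mu\}$. Hence so does
$f$.

For a function $\varphi$ on $C$, put
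$(\partial_\alpha\varphi)(\mu)=\varphi(\mu)-\varphi(\mu+\alpha)$, and let
$\partial=\prod_{\alpha\succ0}\partial_\alpha$. By \eqref{eq:weyl},
$(\partial m_\lambda)(\mu)$ is the coefficient of $e^{\mu+\rho}$ in $N_\lambda$,
which is zero unless $\|\mu+\rho\|=\|\lambda+\rho\|$. For fixed $\mu$ we
therefore have $(\partial f_n)(\mu)=0$ for large $n$. This relation involves a
fixed finite set of values of $f_n$, so it passes to the limit, and
$\partial(f-c)=\partial f=0$.

Each $\partial_\alpha$ maps the space of functions tending to $0$ at infinity
into itself. It is injective on this space, since a function in its kernel is
constant along each string $\mu+\ZZ\alpha$. So $\partial$ is injective there
too, and $f-c=0$. As $f$ takes the value $1$, we conclude that $f=1$.
\end{proof}

\section{Questions}

\begin{enumerate}
\item If $p<h$, every point $p\mu+w\rho$ lies on a wall and
Lemma~\ref{lem:min} fails. The limits in this range were already asked for in
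\cite{Kan}. Can the rank $2$ answers of \cite{GarVuo} be given a uniform
description?
\item The proof of Theorem~\ref{thm:mult} gives no rate. How fast is the
convergence in \eqref{eq:ratio}, in terms of $\|\lambda_n\|$?
\item When $\fg$ is not simply-laced, is there a vertex operator algebra whose
characters account for the series $\Theta(\xi_C)$?
\end{enumerate}

\end{document}
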